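\documentclass[12pt]{amsart}
\usepackage[a4paper, margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\et}{\text{\rm\'et}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}

\title[$K3$ surfaces with given $L$-function]{A short construction of $K3$ surfaces over finite fields with given $L$-function}
\author{Claude}
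\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ito's theorem on the existence of $K3$ surfaces over finite fields with given $L$-function, up to extension of the base field. The theorem rests on finding a complex $K3$ surface with $CM$ by a prescribed field which is elliptic with a section or has a polarization of degree $2$. We find it by writing a trace form of the $CM$ field in a shape that fits into the $K3$ lattice by inspection. This replaces the theorems of Nikulin and Bayer-Fluckiger and all the calculations with Hasse invariants in the earlier proof.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The purpose of this paper is to give a short proof of a theorem of K.~Ito \cite{Ito}, which is an analogue for $K3$ surfaces of the existence part of Honda--Tate theory. Taelman \cite{Taelman} had reached the same conclusion under an unproved hypothesis on semistable reduction. Ito removed the hypothesis in large characteristic by a careful choice of a $K3$ surface with complex multiplication ($CM$). We simplify the construction of that surface, which is the main part of Ito's proof.

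Let $q=p^a$ be a power of a prime $p$. Choose an embedding $\overline{\Q}\hookrightarrow\overline{\Q}_p$, and write $\nu_q$ for the valuation of $\overline{\Q}_p$ with $\nu_q(q)=1$. If $Q(T)=\prod_j(1-\beta_jT)\in\Q[T]$, then $Q_{<0}(T)\in\Q_p[T]$ denotes the product of the factors with $\nu_q(\beta_j)<0$. We are interested in the polynomials
$$L(T)=\prod_{i=1}^{2m}(1-\gamma_iT)\in 1+T\Q[T]\qquad(1\leq m\leq 10)$$
with the following properties.

\begin{cond}\label{cond}\leavevmode
\begin{enumerate}
\item[(a)] The complex roots of $L(T)$ lie on the unit circle and are not roots of unity.
\item[(b)] $L(T)\in\Z_\ell[T]$ for every prime $\ell\neq p$.
\item[(c)] For some $1\leq h\leq m$, the valuation $\nu_q$ equals $-1/h$ on $h$ of the roots, $1/h$ on $h$ of the roots, and $0$ on the others.
\item[(d)] $L(T)=Q(T)^e$, where $Q(T)\in1+T\Q[T]$ is irreducible over $\Q$ and $Q_{<0}(T)$ is irreducible over $\Q_p$.
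\end{enumerate}
\end{cond}

For a $K3$ surface $X$ over $\F_q$, factor the polynomial
$$\det\bigl(1-T\,\mathrm{Frob}_{\F_q};\,H^2_{\et}(X_{\overline{\F}_q},\Q_\ell(1))\bigr)$$
into terms $1-\gamma T$, where $\mathrm{Frob}_{\F_q}$ is the geometric Frobenius. The product of the terms in which $\gamma$ is not a root of unity is denoted by $L_{\mathrm{trc}}(X/\F_q,T)$. Taelman showed that it satisfies Condition \ref{cond} unless $X$ is supersingular, and he proved the following converse conditionally \cite{Taelman}.

\begin{conj}\label{conj}
If $L(T)$ satisfies Condition \ref{cond}, then for some $n\geq1$ there is a $K3$ surface $X$ over $\F_{q^n}$ with
$$L_{\mathrm{trc}}(X/\F_{q^n},T)=\prod_{i=1}^{2m}(1-\gamma_i^nT).$$
\end{conj}

The theorem that we shall prove is the following.

\begin{thm}[Ito {\cite[Theorem 1.3]{Ito}}]\label{main}
Conjecture \ref{conj} holds for $L(T)$ in each of the following cases.
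\begin{enumerate}
\item $p\geq7$.
\item $p=5$, and $m\leq9$, or $\disc(\Q(\gamma_1))$ is a square, or $e$ is even.
\end{enumerate}
\end{thm}

Taelman's strategy is to reduce modulo $p$ a $K3$ surface with $CM$ by a suitable field $F$ of degree $2m$. Ito's idea is to choose this surface elliptic with a section, or polarized of degree $2$, so that the theorems of Matsumoto and Saito give good reduction. We keep both ideas, but use none of the results of \cite{Ito}.

To find the surface, Ito writes down a candidate Picard lattice for each $6\leq m\leq10$. For $m=7,8$ it involves two auxiliary primes, supplied by the theorems of Chebotarev and Dirichlet. The lattice is embedded in the $K3$ lattice by Nikulin's theorem \cite{Nikulin}. The Hasse invariants of its complement are then computed case by case, so that Bayer-Fluckiger's realization theorem \cite{Bayer} identifies the complement with a trace form of $F$. For $m\leq5$, Ito uses Taelman's existence theorem and the fact that Picard number at least $12$ forces an elliptic fibration with a section.

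We start from the trace form instead of the Picard lattice. For $m\leq8$, every trace form of the right signature embeds in the rational $K3$ lattice orthogonally to a hyperbolic plane $U$, by Meyer's theorem. For $m=9,10$, linear algebra gives a trace form $U^{\oplus(m-1)}\oplus B$ with $\dim B=2$. We change its sign at four real places and leave it unchanged at all finite places. This exchanges $U^{\oplus8}$ for $(-E_8)^{\oplus2}$, and the resulting form
$$(-E_8)^{\oplus2}\oplus U^{\oplus(m-9)}\oplus B$$
is visibly a subspace of the rational $K3$ lattice. The Picard lattice can then be read off. The only arithmetic inputs in this construction are the Hasse--Minkowski theorem and the reciprocity law for a quadratic extension.

\begin{rem}
The individual tools are classical. The totally isotropic subspace in Section \ref{forms} is familiar from Scharlau's transfer \cite[Chapter 2]{Scharlau} and from Bhargava--Gross \cite{BG}. Gross and McMullen \cite{GM} twist a trace form to adjust its signature. Taelman \cite[Section 3]{Taelman} already observed that embedding a form in codimension at least $3$ presents no difficulty, and we apply this observation to a smaller ambient space.
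\end{rem}

\begin{rem}
Bayer-Fluckiger, van Geemen and Sch\"utt \cite{BGS} describe the complements of trace forms in the rational $K3$ lattice in greater generality, by means of Hasse invariants and a realization theorem. Bragg and Yang \cite{BY} approach good reduction differently, through Hecke orbits on Shimura varieties. We need neither work, and we make no claim about the cases of Conjecture \ref{conj} outside Theorem \ref{main}.
\end{rem}

Section \ref{good} states the published results on good reduction and $CM$ that we use. Section \ref{forms} establishes the above normal form, and Section \ref{CM} constructs the complex $K3$ surface. In Section \ref{proof}, we deduce Theorem \ref{main} by Taelman's argument, which we include in full.

\section{Good reduction and complex multiplication}\label{good}

Nothing in this section is new. In the first three statements, $K$ is a finite extension of $\Q_p$ with $p\geq5$. A $K3$ surface $X$ over $K$ has \emph{good reduction} if it is the generic fiber of a smooth proper algebraic space over $\mathscr{O}_K$. The special fiber is then a $K3$ surface, and smooth proper base change identifies the $\ell$-adic cohomology of the two geometric fibers for $\ell\neq p$; see \cite{Matsumoto}, \cite[Section 2]{LM}.

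\begin{thm}[Matsumoto {\cite[Theorem 1.1, Remark 1.2 (5)]{Matsumoto}}]\label{Matsumoto}
Let $X$ be a $K3$ surface over $K$ such that $H^2_{\et}(X_{\overline K},\Q_\ell)$ is unramified for some $\ell\neq p$. Suppose that one of the following holds.
\begin{itemize}
\item $X$ has an ample line bundle $\mathscr{L}$ with $p>\mathscr{L}^2+4$.
\item For some finite extension $K'/K$, there is a projective strictly semistable scheme over $\mathscr{O}_{K'}$ whose generic fiber is birational to $X_{K'}$.
\end{itemize}
Then $X$ acquires good reduction over a finite extension of $K$.
\end{thm}

The second case is also \cite[Proposition 3.1, Theorem 3.3]{LM}. The next statement is a special case of Saito's theorem on hyperbolic polycurves.

\begin{thm}[Saito {\cite[Corollary 1.9]{Saito}}]\label{Saito}
Let $S$ be the complement in $\mathbb{P}^1_K$ of finitely many, and at least three, closed points. Let $C\to S$ be a smooth proper family of geometrically connected curves of genus $g$, and let $D\subset C$ be a divisor which is finite \'etale of degree $r$ over $S$. Suppose that $2g-2+r>0$, $p>2g+2$ and $p>r$. Then, for some finite extension $K'/K$, there is a projective strictly semistable scheme over $\mathscr{O}_{K'}$ whose generic fiber is birational to $C_{K'}$.
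\end{thm}

\begin{cor}\label{criterion}
Let $X$ be a $K3$ surface over $K$ such that $H^2_{\et}(X_{\overline K},\Q_\ell)$ is unramified for some $\ell\neq p$. Suppose that $X_{\overline K}$ has an elliptic fibration with a section, or that $p\geq7$ and $X_{\overline K}$ has an ample line bundle of degree $2$. Then $X$ acquires good reduction over a finite extension of $K$.
\end{cor}

\begin{proof}
Enlarge $K$ so that the fibration and section, or the line bundle, are defined over it. In the second case, Theorem \ref{Matsumoto} applies directly. In the first case, restrict the fibration to a small open subset of the base and take the section for $D$. Theorem \ref{Saito} with $g=r=1$ then gives the model required in Theorem \ref{Matsumoto}. (This deduction also appears in \cite[Section 3]{Matsumoto} and \cite[Section 2]{Ito}.)
\end{proof}

Let $Z$ be a complex projective $K3$ surface, and put $T_Z:=\Pic(Z)_\Q^\perp\subset H^2(Z,\Q(1))$. We say that $Z$ has \emph{$CM$ by} a $CM$ field $F$ if the algebra of Hodge endomorphisms of $T_Z$ is $F$ and $\dim_FT_Z=1$. The action on $H^{2,0}(Z)$ then makes $F$ a subfield of $\C$. We write $x\mapsto\bar x$ for the complex conjugation of $F$, and $\A_f$ for the finite ad\`eles of $\Q$.

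\begin{thm}[Piatetski-Shapiro--Shafarevich {\cite[Theorem 4]{PS}}, Rizov {\cite[Corollary 3.9.2]{Rizov}}]\label{Rizov}
Suppose that $Z$ has $CM$ by $F$. Then $Z$ has a model over a number field $k$, with $F\subset k\subset\C$, such that $\Gal(\overline k/k)$ acts on $T_Z\otimes\A_f$ through a continuous character
$$\rho\colon\Gal(\overline k/k)\longrightarrow(F\otimes\A_f)^*$$
with the following property. If $\sigma\in\Gal(\overline k/k)$ and a finite id\`ele $z$ of $F$ have the same image in $\Gal(F^{\mathrm{ab}}/F)$, then
$$\rho(\sigma)=g\cdot(z/\bar z)^{\pm1}\qquad\text{for some $g\in F$ with $g\bar g=1$.}$$
\end{thm}

This is the formulation of \cite[Section 2.2]{Taelman}. The sign depends on the normalization of the reciprocity map and will play no role.

\section{Trace forms of $CM$ fields}\label{forms}

Quadratic spaces are nondegenerate, and are defined over $\Q$ unless stated otherwise. We use two standard facts \cite[Chapter IV, Section 3]{Serre}.
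\begin{itemize}
\item (Hasse--Minkowski) Quadratic spaces which are isometric over $\R$ and over every $\Q_\ell$ are isometric.
\item (Meyer) A quadratic space of dimension at least $4$ represents every nonzero rational number that it represents over $\R$.
\end{itemize}
Let $U$ be the hyperbolic plane. We have
\begin{equation}\label{E8}
(-E_8)\otimes\Q_\ell\simeq U^{\oplus4}\otimes\Q_\ell\qquad\text{for every prime $\ell$.}
\end{equation}
Indeed, $(-E_8)_\Q\simeq\langle-1\rangle^{\oplus8}$. Over $\Q_\ell$ there is a Hamilton quaternion of norm $-1$, and multiplication by it gives $\langle-1\rangle^{\oplus4}\simeq\langle1\rangle^{\oplus4}$.

Let $F$ be a $CM$ field of degree $2m$, and let $F_0$ be its totally real subfield of degree $m$. For $\lambda\in F_0^*$, let $V_\lambda$ be the $\Q$-vector space $F$ with the form
$$(x,y):=\Tr_{F/\Q}(\lambda x\bar y).$$
If $\lambda$ is positive at exactly $r$ real places of $F_0$, then $V_\lambda$ has signature $(2r,2m-2r)$.

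\begin{lem}\label{det}
If $\theta\in F^*$ satisfies $\bar\theta=-\theta$, then in $\Q^*/\Q^{*2}$ we have
$$\det V_\lambda=\Nm_{F/\Q}(\theta)=(-1)^m\disc(F)=|\disc(F)|.$$
\end{lem}

\begin{proof}
For $c\in F_0^*$, the form $\Tr_{F_0/\Q}(cxy)$ on $F_0$ has determinant $\Nm_{F_0/\Q}(c)\disc(F_0)$. The decomposition $F=F_0\oplus F_0\theta$ is orthogonal for $V_\lambda$, and the summands are these forms with $c=2\lambda$ and $c=-2\lambda\theta^2$. It is also orthogonal for $\Tr_{F/\Q}(xy)$, with $c=2$ and $c=2\theta^2$. Modulo squares, we get $\det V_\lambda=\Nm_{F_0/\Q}(-\theta^2)=\Nm_{F/\Q}(\theta)$, which is positive, and $\disc(F)=\Nm_{F_0/\Q}(\theta^2)$.
\end{proof}

The following normal form is the key to our proof.

\begin{prop}\label{normal}
Let $m=9$ or $10$. There are an element $\lambda\in F_0^*$, positive at exactly one real place, and a quadratic space $B$ of dimension $2$ such that
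$$V_\lambda\simeq(-E_8)_\Q^{\oplus2}\oplus U_\Q^{\oplus(m-9)}\oplus B.$$
If $m=10$, we can take $B=\langle-2,\,2\disc(F)\rangle$.
\end{prop}

\begin{proof}
First we find a trace form which is almost hyperbolic. The elements $\theta$ with $\bar\theta=-\theta$ form a $\Q$-subspace which generates the field $F$. Since $F$ has finitely many subfields, one of these elements satisfies $F=\Q(\theta)$. The $m-1$ linear equations
$$\Tr_{F/\Q}(\lambda_0\theta^{2j})=0\qquad(0\leq j\leq m-2)$$
have a nonzero solution $\lambda_0$ in the $m$-dimensional space $F_0$. For odd $j$, the trace of $\lambda_0\theta^j$ vanishes automatically. Hence $1,\theta,\dotsc,\theta^{m-2}$ span a totally isotropic subspace of $V_{\lambda_0}$ of dimension $m-1$, and so
\begin{equation}\label{split}
V_{\lambda_0}\simeq U_\Q^{\oplus(m-1)}\oplus B,\qquad\dim B=2.
\end{equation}
If $\lambda_0$ is positive at exactly $r$ real places, then $m-1\leq2r\leq m+1$ by \eqref{split}. Thus $r=5$ for $m=10$, and $r\in\{4,5\}$ for $m=9$. Replacing $\lambda_0$ by $-\lambda_0$ if necessary, we have $r=5$ in both cases.

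For $m=10$, the space $B$ is indefinite. Multiplying $\lambda_0$ by a positive rational number rescales $B$, so we may assume that $B$ represents $-2$. Since $\det B=-\disc(F)$ by Lemma \ref{det}, we then have $B\simeq\langle-2,2\disc(F)\rangle$.

Next we correct the signature. Choose four of the five real places where $\lambda_0$ is positive. Let $t$ be the id\`ele of $F_0$ with component $-1$ at these four places and $1$ elsewhere. Its Artin symbol in $\Gal(F/F_0)$ is the fourth power of complex conjugation, which is trivial. By the reciprocity law \cite{Tate}, $t$ is the product of an element $\mu\in F_0^*$ and the norm of an id\`ele of $F$. Therefore $\mu$ is negative at precisely the four chosen real places, and for every prime $\ell$ we can write $\mu=c_\ell\bar c_\ell$ with $c_\ell\in(F\otimes\Q_\ell)^*$. Put $\lambda:=\mu\lambda_0$. Then $\lambda$ is positive at exactly one real place, and multiplication by $c_\ell$ is an isometry $V_\lambda\otimes\Q_\ell\simeq V_{\lambda_0}\otimes\Q_\ell$.

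Finally, replace $U^{\oplus8}$ by $(-E_8)^{\oplus2}$ on the right side of \eqref{split}. By \eqref{E8}, this changes nothing over any $\Q_\ell$. Over $\R$, it changes the signature from $(10,2m-10)$ to $(2,2m-2)$. The new space is therefore isometric to $V_\lambda$ over every completion of $\Q$, and hence over $\Q$.
\end{proof}

\section{Construction of elliptic or degree two $K3$ surfaces with $CM$}\label{CM}

Write the $K3$ lattice as
$$\Lambda=(-E_8)^{\oplus2}\oplus U_1\oplus U_2\oplus U_3,$$
where $U_i=\Z u_i\oplus\Z u_i'$ with $(u_i,u_i)=(u_i',u_i')=0$ and $(u_i,u_i')=1$. Let $F$ be a $CM$ field of degree $2m\leq20$, and put $d:=\disc(F)$.

\begin{lem}\label{embedding}
There are an element $\lambda\in F_0^*$, positive at exactly one real place, and an isometric embedding $V_\lambda\hookrightarrow\Lambda_\Q$ such that $N:=V_\lambda^\perp\cap\Lambda$ has the following property.
\begin{itemize}
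\item If $m\leq9$ or $d$ is a square, then $N$ contains $U_3$.
\item Otherwise, $N\simeq\langle2\rangle\oplus\langle-2d\rangle$.
\end{itemize}
\end{lem}

\begin{proof}
Let $M\subset\Lambda_\Q$ be the orthogonal complement of $U_3$. It has signature $(2,18)$. In the first case, we must embed some $V_\lambda$ in $M$.

For $m\leq8$, take any $\lambda$ which is positive at exactly one real place, and write $V_\lambda\simeq\langle a_1,\dotsc,a_{2m}\rangle$. We choose pairwise orthogonal vectors of $M$ with squares $a_1,\dotsc,a_{2m}$, one at a time. At the $i$-th step, the complement of the vectors already chosen has dimension at least $5$. It represents $a_i$ over $\R$, because $V_\lambda$ has signature $(2,2m-2)$. So it represents $a_i$ over $\Q$ by Meyer's theorem.

For $m=9,10$, take $\lambda$ and $B$ as in Proposition \ref{normal}. If $m=9$, then $B$ embeds in $(U_1\oplus U_2)_\Q$, since $U_\Q$ represents every rational number. Hence $V_\lambda$ embeds in $M$. If $m=10$ and $d$ is a square, then $B\simeq U_\Q$, and so $V_\lambda\simeq M$.

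In the remaining case, $V_\lambda$ is isometric to the subspace
$$\bigl((-E_8)^{\oplus2}\oplus U_3\bigr)_\Q\oplus\Q(u_1-u_1')\oplus\Q(u_2+du_2').$$
Its orthogonal complement in $\Lambda$ is $\Z(u_1+u_1')\oplus\Z(u_2-du_2')\simeq\langle2\rangle\oplus\langle-2d\rangle$.
\end{proof}

\begin{prop}\label{surface}
There is a complex projective $K3$ surface $Z$ with $CM$ by $F$ which has an elliptic fibration with a section if $m\leq9$ or $d$ is a square, and which has an ample line bundle of degree $2$ otherwise.
\end{prop}

\begin{proof}
Take $V_\lambda\subset\Lambda_\Q$ and $N$ as in Lemma \ref{embedding}. We pass to a surface as in \cite[Section 3]{Taelman}. Let $\epsilon\colon F\hookrightarrow\C$ be an embedding with $\epsilon(\lambda)>0$, and let $\omega\in F\otimes_\Q\C=V_\lambda\otimes\C$ be the corresponding idempotent. Then
$$(\omega,\omega)=0,\qquad(\omega,\bar\omega)=\epsilon(\lambda)>0,\qquad(\omega,x)=\epsilon(\lambda\bar x)\quad(x\in V_\lambda).$$
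By the surjectivity of the period map \cite{Todorov}, there is a complex analytic $K3$ surface $Z$ with an isometry $H^2(Z,\Z)\simeq\Lambda$ taking $H^{2,0}(Z)$ to $\C\omega$. No nonzero element of $V_\lambda$ is orthogonal to $\omega$, so $\Pic(Z)=\omega^\perp\cap\Lambda=N$. Since $N$ contains a class of positive square, $Z$ is projective \cite[Chapter IV, Theorem 6.2]{BHPV}, and $T_Z=V_\lambda$.

The field $F$ acts on $T_Z$ by Hodge endomorphisms. A Hodge endomorphism which kills $\omega$ is zero, because the image of its adjoint is orthogonal to $\omega$. So the algebra of Hodge endomorphisms embeds in $\C$. It therefore commutes with $F$, and hence equals $F$. Thus $Z$ has $CM$ by $F$.

If $\Pic(Z)$ contains $U_3$, then $Z$ has an elliptic fibration with a section; see the proof of \cite[Chapter 14, Corollary 3.8]{Huybrechts}. In the other case, $\Pic(Z)\simeq\langle2\rangle\oplus\langle-2d\rangle$ with $d>1$. The first basis vector has square $2$ and is orthogonal to no class of square $-2$. A change of sign and reflections in $(-2)$-classes make it nef \cite[Chapter 8, Section 2]{Huybrechts}. The resulting class is orthogonal to no $(-2)$-curve, so it is ample of degree $2$.
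\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Apart from the choice of the surface in Step 2, this section follows \cite[Section 4]{Taelman}.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the field.} Put $\gamma:=\gamma_1$ and $E:=\Q(\gamma)$. By Condition \ref{cond} (a), $E$ is a $CM$ field and $\bar\gamma=\gamma^{-1}$. Let $E_0$ be its maximal totally real subfield. By (b), (c) and (d), there is exactly one finite place $v_E$ of $E$ at which $\gamma$ is not integral. It lies above $p$, and its local degree is $\deg Q_{<0}=h/e$. Since $\bar\gamma=\gamma^{-1}$, it differs from its complex conjugate, so $E$ and $E_0$ have the same completion at $v_E$.

By weak approximation, there is a monic polynomial $P\in E_0[x]$ of degree $e$ which is irreducible over this completion and has $e$ distinct real roots at every real place. Then $F:=E[x]/(P)$ is a $CM$ field of degree $2m$. It has a single place $v$ above $v_E$, and $[F_v:\Q_p]=h$. Let $f$ be the residue degree of $v$ over $p$, so that the normalized valuation satisfies $\ord_v(p)=h/f$. The element $\gamma$ is a unit outside $v$ and $\bar v$, and (c) gives
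\begin{equation}\label{ord}
\ord_v(\gamma)=-\ord_v(q)/h=-a/f.
\end{equation}

\emph{Step 2: the surface.} Apply Lemma \ref{det} to both $E$ and $F$, with $\theta=\gamma-\gamma^{-1}$. In $\Q^*/\Q^{*2}$ we obtain
$$(-1)^m\disc(F)=\Nm_{F/\Q}(\theta)=\Nm_{E/\Q}(\theta)^e=|\disc(E)|^e.$$
So if $p=5$, our hypotheses imply that $m\leq9$ or that $\disc(F)$ is a square. Let $Z$ be the surface given by Proposition \ref{surface}. Then either $Z$ has an elliptic fibration with a section, or $p\geq7$ and $Z$ has an ample line bundle of degree $2$.

\emph{Step 3: the Galois action.} Take $k$ and $\rho$ as in Theorem \ref{Rizov}, a place $w$ of $k$ above $v$, and a prime $\ell\neq p$. Let $K$ be any finite extension of $k_w$ whose residue field contains $\F_q$, and write this residue field as $\F_{q^n}$. Suppose that $\sigma\in\Gal(\overline K/K)$ induces $\mathrm{Frob}_{\F_{q^n}}^{\,j}$, where $j\in\{0,1\}$. We claim that
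\begin{equation}\label{action}
\text{$\sigma$ acts on $T_Z\otimes\Q_\ell$ as $\zeta\gamma^{\pm nj}$ for some root of unity $\zeta\in F$.}
\end{equation}
The residue degree of $K/F_v$ is $an/f$. By local class field theory, $\sigma$ has the same image in $\Gal(F^{\mathrm{ab}}/F)$ as an id\`ele $z\in F_v^*$ with $\ord_v(z)=\pm anj/f$. Write $\rho(\sigma)=g\,(z/\bar z)^{\pm1}$ as in Theorem \ref{Rizov}. Since $z/\bar z$ is trivial outside $v$ and $\bar v$, the element $\sigma$ acts on $T_Z\otimes\Q_\ell$ as $g$.

The image of $\rho$ is compact, so $\rho(\sigma)$ is a unit at every finite place. Hence $g$ is a unit outside $v$ and $\bar v$, and $\ord_v(g)=\pm anj/f$. By \eqref{ord}, for a suitable sign the element $\zeta:=g\gamma^{\mp nj}$ is also a unit at $v$. As $\zeta\bar\zeta=1$, it is a unit at every finite place, and all its conjugates have absolute value one. By Kronecker's theorem it is a root of unity. This proves \eqref{action}.

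\emph{Step 4: reduction.} The Galois action on $\Pic(Z)$ has finite image. By \eqref{action} with $j=0$, so does the action of inertia on $T_Z\otimes\Q_\ell$. We enlarge $K$ so that both actions are trivial. Then
$$H^2_{\et}(Z_{\overline K},\Q_\ell(1))=(\Pic(Z)\otimes\Q_\ell)\oplus(T_Z\otimes\Q_\ell)$$
is unramified. By Step 2 and Corollary \ref{criterion}, we may enlarge $K$ again so that $Z_K$ has good reduction. Let $X$ be the special fiber, a $K3$ surface over the residue field $\F_{q^n}$ of the new field $K$.

By \eqref{action} with $j=1$, Frobenius acts as $1$ on the first summand and as $\zeta\gamma^{\pm n}$ on the second. After extending $\F_{q^n}$ by the order of $\zeta$ and renaming $n$, we have $\zeta=1$. The eigenvalues of $\gamma$ on the $\Q$-vector space $T_Z\simeq F$ are $\gamma_1,\dotsc,\gamma_{2m}$, and so are those of $\gamma^{-1}=\bar\gamma$. Therefore
$$\det\bigl(1-T\,\mathrm{Frob}_{\F_{q^n}};\,H^2_{\et}(X_{\overline{\F}_q},\Q_\ell(1))\bigr)=(1-T)^{22-2m}\prod_{i=1}^{2m}(1-\gamma_i^nT).$$
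No $\gamma_i^n$ is a root of unity, so the last product is $L_{\mathrm{trc}}(X/\F_{q^n},T)$.
\end{proof}

\end{document}
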